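\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\let\rho=\varrho
\let\phi=\varphi
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Card}{\mathop{\rm Card}\nolimits}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{Counting open paths in oriented $\rho$-percolation
with the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comets, Popov and Vachkovskaia proved that the number of $\rho$-open oriented
paths of length $n$ grows at the exponential rate $-\phi^*(\rho)$, where
$\phi^*$ is the Legendre transform of the free energy of a directed polymer.
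We give a short proof of their theorem. Beyond the existence of the free
energy, the only limit theorem it needs is the strong law of large numbers for
bounded i.i.d.\ variables. A separate short argument recovers their exact
equivalent for the number of paths in dimension $d\geq3$, on an explicit
interval of densities and without complex analysis.
\\[.3cm]{\bf Short Title:} Counting paths in oriented $\rho$-percolation
\\[.3cm]{\bf Keywords:} $\rho$-percolation, directed polymers, free energy,
law of large numbers.
\\[.3cm]{\bf AMS subject classifications:} 60K37, 60F10
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

In this paper we give an elementary derivation of the growth rate of the number
of paths in oriented $\rho$-percolation, a model that goes back to Menshikov
and Zuev \cite{MZ}. The sites of $\Z_+\times\Z^d$ are declared open
independently with probability $p$. An oriented path is the space-time graph of
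a nearest neighbour walk, and it is $\rho$-open when open sites make up a
fraction $\rho$ or more of the sites it visits. Comets, Popov and Vachkovskaia
\cite{CPV} showed that the number of such paths has a deterministic exponential
rate, and expressed this rate through the Legendre transform of the free energy
$\phi$ of the {\it directed polymer in random environment}. The existence of
the rate was obtained independently by Kesten and Sidoravicius \cite{KS}.

The upper bound is Chebyshev's inequality, so the work lies in the lower bound.
One would like to apply the G\"artner--Ellis theorem, but this gives the whole
result only if $\phi$ is differentiable, which is left as a conjecture in
\cite{CPV}. The proof given there treats the exposed points of the Legendre
transform first. It reaches the other points by joining paths of two different
densities, with the help of a concentration estimate uniform in the starting
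point and of a separate theorem on the strict convexity of $\phi$.

The shortest earlier proof that we know is due to Carmona \cite{Car}, and it
allows more general weights. Following Varadhan \cite{Var}, he introduces a
second family of partition functions, which penalize the distance between the
weight of a path and a target value. He proves superadditivity and
concentration for this family, obtains a large deviation principle by sending
the penalty to infinity, and identifies the rate function by Varadhan's lemma
and convex duality. Dualities of this type are also known for the empirical
measure along the path \cite{RSY,RS,Gat}.

Our strategy is to produce the paths directly. We fix a length $m$ and let a
walker move $m$ steps at a time, drawing each piece from the polymer measure
rooted at its current position. Each piece explores a fresh part of the
environment, so the pieces are i.i.d. The law of large numbers then gives both
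the density of open sites along the trajectory and the probability of that
trajectory, and the second piece of information bounds the number of typical
trajectories from below. The density is the derivative of the mean free energy
{\it at length $m$}. This function is smooth whether or not $\phi$ is, so the
density can be tuned to the value we want. We need no large deviation theorem,
no strict convexity and no second family of partition functions.
Superadditivity and concentration serve only to show that $\phi$ exists.

The ingredients have a history. Tilting is the classical route to the lower
bound in Cram\'er's theorem \cite{DZ}, and Markovian changes of measure are
used for walks in random potentials in \cite{RSY}. Counting typical sequences
through their probability is Shannon's argument \cite[Chapter~3]{CT}. The
closest construction is in \cite[Lemma~1]{KS}, where {\it optimal} paths of a
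fixed length are joined into an i.i.d.\ sequence in order to exhibit one path
of high density. Our walker is a positive temperature version of it. What we
add is the observation that, once tuned at finite length, this walker already
yields the exact number of paths on the exponential scale.

For $d\geq3$ and densities close to $p$, the paper \cite{CPV} also gives an
equivalent for the number of paths with a prescribed number of open sites. Its
proof uses analytic martingales and Fourier inversion. We obtain this result by
dominated convergence in the orthogonal expansion of the partition function, an
expansion familiar from Sinai's work \cite{Sin}.

\subsection{Notations and results}

Fix $d\geq1$ and $p\in(0,1)$. Under $\IP$, the environment
$\eta=(\eta(t,x);\,t\geq1,\,x\in\Z^d)$ consists of independent Bernoulli
variables of mean $p$. Let $\calP_n$ be the set of the $(2d)^n$ nearest
neighbour paths $S=(S_0,\ldots,S_n)$ in $\Z^d$ with $S_0=0$, and put
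$H_n(S)=\sum_{t=1}^n\eta(t,S_t)$. The quantities to be estimated are
$Q_n(k)=\Card\{S\in\calP_n:H_n(S)=k\}$ and
$$
R_n(\rho)=
\begin{cases}
\Card\{S\in\calP_n: H_n(S)\geq n\rho\}, & p\leq\rho\leq1,\\
\Card\{S\in\calP_n: H_n(S)\leq n\rho\}, & 0\leq\rho<p.
\end{cases}
$$
For $\beta\in\R$, the partition function, the polymer measure and the mean free
energy at length $n$ are
$$
Z_n(\beta)=\sum_{S\in\calP_n}e^{\beta H_n(S)},\qquad
\mu_n(S)=\frac{e^{\beta H_n(S)}}{Z_n(\beta)},\qquad
\phi_n(\beta)=\frac1n\,\E\ln Z_n(\beta).
$$
A superscript $(k,x)$ means that the object is computed in the shifted
environment $\eta(k+\cdot\,,x+\cdot)$. The expectation defining $\phi_n$ is a
finite sum, so $\phi_n$ is smooth and
\begin{equation}\label{eq:der}
\phi_n'(\beta)=\frac1n\,\E\sum_{S\in\calP_n}\mu_n(S)H_n(S)\in[0,1].
\end{equation}

The statement of the theorem rests on two standard facts \cite{CSY,CPV}, whose
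short proofs are recalled in Section~\ref{sec:free}. First, the {\it free
energy} exists: almost surely, for all $\beta\in\R$,
\begin{equation}\label{eq:free}
\lim_{n\to\infty}\frac1n\ln Z_n(\beta)
=\lim_{n\to\infty}\phi_n(\beta)=:\phi(\beta).
\end{equation}
Second, $n^{-1}\max_SH_n(S)$ and $n^{-1}\min_SH_n(S)$ converge almost surely to
constants $\rho^+$ and $\rho^-$, which satisfy
\begin{equation}\label{eq:slopes}
0\leq\phi(\beta)-\max(\beta\rho^-,\beta\rho^+)\leq\ln(2d).
\end{equation}
Let $\phi^*(\rho)=\sup_{\beta\in\R}\{\beta\rho-\phi(\beta)\}$. By
(\ref{eq:slopes}), this convex function is finite on $[\rho^-,\rho^+]$ and
infinite elsewhere. In particular it is continuous on $(\rho^-,\rho^+)$.

Here is the main result, Theorem 1.1 of \cite{CPV}. We agree that
$\ln0=-\infty$.

\begin{theo}\label{th:main}
Almost surely, for all $\rho\in[0,1]\setminus\{\rho^-,\rho^+\}$, the limit
$\alpha(\rho)=\lim_{n\to\infty}n^{-1}\ln R_n(\rho)$ exists in
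$[-\infty,\infty)$, and
$$
\alpha(\rho)=-\phi^*(\rho).
$$
\end{theo}

For the sharper result, take $d\geq3$ and let $\pi_d$ be the return probability
of the simple random walk on $\Z^d$. Set
$$
G=\frac{\pi_d}{1-\pi_d},\qquad
b(\rho)=\frac{\rho(1-p)+(1-\rho)p}{\sqrt{p(1-p)}},\qquad
\beta(\rho)=\ln\frac{(1-p)\rho}{p(1-\rho)},
$$
and $U=\{\rho\in(0,1):G\,b(\rho)^2<1\}$. Write
$W_n(\beta)=Z_n(\beta)/\E Z_n(\beta)$, and denote its limit by
$W_\infty(\beta)$. The next statement is Theorem 1.6 of \cite{CPV}, with an
explicit neighbourhood of $p$.

\begin{theo}\label{th:sharp}
For $d\geq3$, the set $U$ is an open interval containing $p$, and
\begin{equation}\label{eq:alpha}
\alpha(\rho)=\ln(2d)-\rho\ln\frac\rho p-(1-\rho)\ln\frac{1-\rho}{1-p},
\qquad\rho\in U.
\end{equation}
Almost surely, for all $\rho\in U$ and all integer sequences with
$k_n/n\to\rho$, the limit $W_\infty(\beta(\rho))$ exists in $(0,\infty)$ and
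$$
Q_n(k_n)=\sqrt{\frac{-\alpha''(\rho)}{2\pi n}}\;W_\infty(\beta(\rho))\;
e^{n\alpha(k_n/n)}\,(1+o(1)).
$$
\end{theo}

\begin{rem}\rm
(i) Since $b(\rho)^2\leq\max\{\frac p{1-p},\frac{1-p}p\}$, the interval $U$ is
the whole of $(0,1)$ when $\pi_d<p<1-\pi_d$.

\noindent
(ii) The values $\rho^\pm$ are also excluded in \cite{CPV}. The other results of
that paper, such as the strict convexity of $\phi$, are neither used nor
reproved here.
\end{rem}

\section{Logarithmic asymptotics}

\subsection{Proof of Theorem \ref{th:main}}

The lower bound comes from the following count.

\begin{prop}\label{prop:count}
Let $r\in(\rho^-,\rho^+)$, $\eps>0$ and $a<-\phi^*(r)$. Almost surely, for all
large $n$,
$$
\Card\big\{S\in\calP_n:|H_n(S)/n-r|<\eps\big\}\geq e^{na}.
$$
\end{prop}

We deduce the theorem from it before giving its proof.
\medskip

\noindent
{\it Proof of Theorem \ref{th:main}.}
We work on the event of full probability where (\ref{eq:free}) holds and where
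the conclusion of the proposition holds for all admissible rational $r,\eps,a$.

If $\rho\geq p$ and $\beta\geq0$, or if $\rho<p$ and $\beta\leq0$, each path
counted by $R_n(\rho)$ contributes at least $e^{n\beta\rho}$ to $Z_n(\beta)$.
Hence
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\ln R_n(\rho)\leq\phi(\beta)-\beta\rho.
\end{equation}
In the remaining cases $\beta p\geq\beta\rho$. Jensen's inequality gives
$\phi(\beta)\geq\ln(2d)+\beta p$, so (\ref{eq:upper}) then follows from
$R_n(\rho)\leq(2d)^n$. Minimizing over $\beta\in\R$, we get the upper bound
$-\phi^*(\rho)$. Outside $[\rho^-,\rho^+]$ this bound is $-\infty$, and we are
done.

Now let $\rho\in(\rho^-,\rho^+)$ and take a rational $a<-\phi^*(\rho)$. By
continuity there is a rational $r\in(\rho^-,\rho^+)$ with $a<-\phi^*(r)$, which
we choose larger than $\rho$ if $\rho\geq p$ and smaller than $\rho$ otherwise.
The proposition with a rational $\eps<|r-\rho|$ gives $R_n(\rho)\geq e^{na}$
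for large $n$. Let $a\nearrow-\phi^*(\rho)$. \qed

\noindent
{\it Proof of Proposition \ref{prop:count}.}

{\it Step 1: choice of the length and the temperature.}
By (\ref{eq:slopes}), $\phi(\beta)-\beta r\to\infty$ as $|\beta|\to\infty$. Fix
$B>0$ such that this function is larger at $\pm B$ than at $0$. For large $m$
the same holds for the smooth function $\phi_m(\beta)-\beta r$, which therefore
has a critical point in $(-B,B)$. By (\ref{eq:der}) the $\phi_m$ are
$1$-Lipschitz, so they converge to $\phi$ uniformly on $[-B,B]$. As
$\phi(\beta)-\beta r\geq-\phi^*(r)>a$ for every $\beta$, we can fix $m$ and
$\beta$ such that
\begin{equation}\label{eq:tune}
\phi_m'(\beta)=r,\qquad \phi_m(\beta)-\beta r>a.
\end{equation}

{\it Step 2: a path made of independent pieces.}
Given $\eta$, we construct an infinite random path $X$ with $X_0=0$. Suppose it
is known up to time $jm$, $j\geq0$, with $X_{jm}=x$. Draw $S\in\calP_m$ from
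$\mu_m^{(jm,x)}$, set $X_{jm+t}=x+S_t$ for $1\leq t\leq m$, and record
$$
h_j=H_m^{(jm,x)}(S),\qquad z_j=Z_m^{(jm,x)}(\beta).
$$
Let $q_n$ be the law, given $\eta$, of $X^n=(X_0,\ldots,X_n)$. By construction,
\begin{equation}\label{eq:sums}
H_{km}(X^{km})=\sum_{j=0}^{k-1}h_j,\qquad
-\ln q_{km}(X^{km})=\sum_{j=0}^{k-1}(\ln z_j-\beta h_j).
\end{equation}

Under the joint law of $(\eta,X)$, the pairs $(h_j,z_j)$ are i.i.d. To see this,
let $\F_j$ be generated by $X^{jm}$ and the environment up to time $jm$. The
pairs of index less than $j$ are $\F_j$-measurable. Since $X^{jm}$ is drawn
without looking at the environment after time $jm$, that part of the
environment is independent of $\F_j$. Given $\F_j$, the field
$\eta(jm+\cdot\,,X_{jm}+\cdot)$ thus has law $\IP$, and so $(h_j,z_j)$ has the
law of $(h_0,z_0)$.

The variables $h_0$ and $\ln z_0$ are bounded, with means $m\phi_m'(\beta)=mr$
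and $m\phi_m(\beta)$. The strong law of large numbers applied to
(\ref{eq:sums}) gives, almost surely,
\begin{equation}\label{eq:lln}
\frac1nH_n(X^n)\longrightarrow r,\qquad
-\frac1n\ln q_n(X^n)\longrightarrow\phi_m(\beta)-\beta r
\end{equation}
along the multiples of $m$. Both $H_n(X^n)$ and $-\ln q_n(X^n)$ are
nondecreasing in $n$, so (\ref{eq:lln}) holds along all integers.

{\it Step 3: counting.} Let
$$
T_n=\big\{S\in\calP_n:\ |H_n(S)/n-r|<\eps,\ \ q_n(S)\leq\tfrac12e^{-na}\big\}.
$$
By (\ref{eq:tune}) and (\ref{eq:lln}), almost surely $X^n\in T_n$ for large $n$.
By Fubini's theorem this has conditional probability one for $\IP$-almost every
$\eta$, and for such $\eta$ we have $q_n(T_n)\to1$. So, for large $n$,
$$
\tfrac12\leq q_n(T_n)\leq\tfrac12e^{-na}\,\Card T_n,
$$
which is the desired bound. \qed

It may help to see why a corner of $\phi$ would do no harm. At such a point, the
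convergence (\ref{eq:free}) does not force $H_n/n$ to concentrate under
$\mu_n$, and the usual tilting argument stops there. We never ask a piece to
have density close to $r$. Only its {\it mean} density is prescribed, and the
concentration comes from using many pieces.

\subsection{Existence of the free energy}\label{sec:free}

To make the paper self-contained, we recall the usual proofs of
(\ref{eq:free}) and (\ref{eq:slopes}). Cutting a path at time $n$ gives
\begin{equation}\label{eq:markov}
Z_{n+m}(\beta)=Z_n(\beta)\sum_x\mu_n(S_n=x)\,Z_m^{(n,x)}(\beta).
\end{equation}
The $Z_m^{(n,x)}$ are distributed as $Z_m$ and independent of $\mu_n$. By
concavity of the logarithm, $\E\ln Z_n$ is therefore superadditive, and the
bounded sequence $\phi_n(\beta)$ converges. Changing one of the independent
layers $\eta(t,\cdot)$ moves $\ln Z_n$ by at most $|\beta|$. For $\beta\neq0$,
the Azuma--Hoeffding inequality yields
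$$
\IP\big(|\ln Z_n-\E\ln Z_n|\geq n\eps\big)\leq2e^{-n\eps^2/(2\beta^2)}.
$$
The Borel--Cantelli lemma gives (\ref{eq:free}) for rational $\beta$, and then
for all $\beta$ because the functions involved are $1$-Lipschitz. Finally,
$$
0\leq\frac1n\ln Z_n(\beta)-\frac1n\max_{S\in\calP_n}\beta H_n(S)\leq\ln(2d).
$$
For each $\beta>0$, the limit points of $n^{-1}\max_SH_n(S)$ thus lie in a
deterministic interval of length $\ln(2d)/\beta$. Letting $\beta\to\infty$ shows
that $\rho^+$ exists. Negative $\beta$ give $\rho^-$ in the same way, and the
last display becomes (\ref{eq:slopes}) in the limit.

\section{Sharp asymptotics}

In this section $d\geq3$, and $P$ is the law of the simple random walk. Note
that
$$
G=\sum_{t\geq1}P(S_{2t}=0)=\sum_{t\geq1}\sum_xP(S_t=x)^2.
$$
Now $P(S_{2t}=0)$ is the moment of order $2t$ of the average of the cosines of
$d$ independent uniform angles, so it is nonincreasing in $d$ by Jensen's
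inequality. Since $\pi_3=0.34\ldots<1/2$ \cite{Spi}, we have $G<1$. The
function $b$ is affine and positive, with $b(p)^2=4p(1-p)\leq1$, so $U$ is an
open interval containing $p$.

Put $\sigma=\sqrt{p(1-p)}$, $A_{n,0}=1$ and, for $j\geq1$,
$$
A_{n,j}=\sum_{1\leq t_1<\cdots<t_j\leq n}\ \sum_{x_1,\ldots,x_j}
P(S_{t_1}=x_1,\ldots,S_{t_j}=x_j)\prod_{i=1}^j\frac{\eta(t_i,x_i)-p}\sigma.
$$
For fixed $j\geq1$ this is a centered martingale in $n$. The products are
orthonormal, so the Markov property of $P$ gives $\E A_{n,j}^2\leq G^j$. Hence
$A_{n,j}$ converges almost surely and in $L^2$ to a limit $A_j$, and
$\E\sup_n|A_{n,j}|\leq2G^{j/2}$ by Doob's inequality. It follows that, almost
surely,
\begin{equation}\label{eq:dom}
\sum_{j\geq0}u^j\sup_n|A_{n,j}|<\infty
\qquad\text{for all }u\in(0,G^{-1/2}).
\end{equation}

\noindent
{\it Proof of Theorem \ref{th:sharp}.}

{\it Step 1: one expansion for $W_n$ and $Q_n$.}
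Let $B_\rho$ be the product Bernoulli law of mean $\rho$ on $\{0,1\}^n$. The
functions $\chi_J(y)=\prod_{t\in J}\frac{y_t-p}\sigma$, for
$J\subset\{1,\ldots,n\}$, form an orthonormal basis of $L^2(B_p)$. Let $\nu$ be
an exchangeable law on $\{0,1\}^n$, with density $f$ relative to $B_p$. The
coefficient of $\chi_J$ in $f$ is $\int\chi_J\,d\nu$. It depends only on
$j=\Card J$, and we call it $c_j$. Averaging the expansion of $f$ over paths, we
obtain
\begin{equation}\label{eq:exp}
(2d)^{-n}\sum_{S\in\calP_n}f\big(\eta(1,S_1),\ldots,\eta(n,S_n)\big)
=\sum_{j=0}^nc_jA_{n,j}.
\end{equation}

For $\nu=B_\rho$, the left side is $W_n(\beta(\rho))$, and $c_j=\theta^j$ with
$\theta=(\rho-p)/\sigma$. Note that $|\theta|\leq b(\rho)$.

For $\nu$ uniform on the words with exactly $k_n$ ones, the left side is
$Q_n(k_n)/\E Q_n(k_n)$. (The expansion of $f$ is then the classical one in
Krawtchouk polynomials.) Here $c_j$ is the expected product of $j$ draws without
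replacement from a list made of $k_n$ copies of $(1-p)/\sigma$ and $n-k_n$
copies of $-p/\sigma$. If $k_n/n\to\rho$, then $c_j\to\theta^j$ for each fixed
$j$. Maclaurin's inequality \cite[Theorem~52]{HLP} states that, for
$v_1,\ldots,v_n\geq0$,
$$
\binom nj^{-1}\sum_{\Card J=j}\ \prod_{t\in J}v_t
\leq\Big(\frac{v_1+\cdots+v_n}n\Big)^j.
$$
Applied to the absolute values of the list, it gives $|c_j|\leq b(k_n/n)^j$.

For $\rho\in U$, use (\ref{eq:dom}) with $b(\rho)<u<G^{-1/2}$. Dominated
convergence in (\ref{eq:exp}) shows that almost surely, for all $\rho\in U$ and
all sequences with $k_n/n\to\rho$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{Q_n(k_n)}{\E Q_n(k_n)}
=\sum_{j\geq0}\Big(\frac{\rho-p}\sigma\Big)^jA_j
=\lim_{n\to\infty}W_n(\beta(\rho))=:w(\rho).
\end{equation}
The function $w$ is nonnegative and continuous on $U$, and $\E w(\rho)=1$.

{\it Step 2: positivity.}
We apply the usual zero-one argument \cite{Bol} to intervals of parameters, as is
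done for multiplicative cascades \cite{Bar}. By the last sentence of Step 1,
each point of $U$ has a deterministic compact neighbourhood $K\subset U$ with
$\IP(w>0\text{ on }K)>0$. Divide (\ref{eq:markov}) by its expectation and let
$m\to\infty$. This writes $w(\rho)$ as a combination, with positive
coefficients, of the $w^{(n,x)}(\rho)$, where $x$ runs over the sites reachable
in $n$ steps. Up to a null set, $\{w>0\text{ on }K\}$ therefore equals
$\{\sum_xw^{(n,x)}>0\text{ on }K\}$, which involves only the environment after
time $n$. By Kolmogorov's law its probability is one. Countably many such $K$
cover $U$, so almost surely $w>0$ on $U$.

{\it Step 3: conclusion.}
Since $0<w<\infty$, on the open interval $\beta(U)$ we have
$$
\phi(\beta)=\lim_{n\to\infty}\frac1n\ln\E Z_n(\beta)=\ln(2d)+\ln(1-p+pe^\beta).
$$
For $\rho\in U$, the convex function $\phi(\beta)-\beta\rho$ thus has zero
derivative at $\beta(\rho)$. Its value there is $-\phi^*(\rho)$, and equals the
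right side of (\ref{eq:alpha}). In particular $\phi^*$ is finite on the open set
$U$, so $U\subset(\rho^-,\rho^+)$ and Theorem~\ref{th:main} gives
(\ref{eq:alpha}). Finally, $-\alpha''(\rho)=1/(\rho(1-\rho))$, and by Stirling's
formula
$$
\E Q_n(k_n)=(2d)^n\binom n{k_n}p^{k_n}(1-p)^{n-k_n}
=\frac{e^{n\alpha(k_n/n)}}{\sqrt{2\pi n\rho(1-\rho)}}\,(1+o(1)).
$$
Together with (\ref{eq:ratio}) and Step 2, this proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{Bar} J.~Barral. Continuity of the multifractal spectrum of a random
statistically self-similar measure. {\it J. Theoret. Probab.} {\bf 13} (2000),
1027--1060.

\bibitem{Bol} E.~Bolthausen. A note on the diffusion of directed polymers in a
random environment. {\it Comm. Math. Phys.} {\bf 123} (1989), 529--534.

\bibitem{Car} P.~Carmona. Directed polymer in random environment and last
passage percolation. {\it ESAIM Probab. Stat.} {\bf 14} (2010), 263--270.

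\bibitem{CPV} F.~Comets, S.~Popov, M.~Vachkovskaia. The number of open paths in
an oriented $\rho$-percolation model. {\it J. Stat. Phys.} {\bf 131} (2008),
357--379. Theorem numbers refer to arXiv:0707.0818.

\bibitem{CSY} F.~Comets, T.~Shiga, N.~Yoshida. Directed polymers in a random
environment: path localization and strong disorder. {\it Bernoulli} {\bf 9}
(2003), 705--723.

\bibitem{CT} T.~Cover, J.~Thomas. {\it Elements of Information Theory}, 2nd ed.
Wiley, 2006.

\bibitem{DZ} A.~Dembo, O.~Zeitouni. {\it Large Deviations Techniques and
Applications}, 2nd ed. Springer, 1998.

\bibitem{Gat} A.~Gatea. Grid entropy in last passage percolation -- a
superadditive critical exponent approach. arXiv:2209.14478.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, G.~P\'olya. {\it Inequalities},
2nd ed. Cambridge University Press, 1952.

\bibitem{KS} H.~Kesten, V.~Sidoravicius. A problem in last-passage percolation.
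{\it Braz. J. Probab. Stat.} {\bf 24} (2010), 300--320. The lemma number refers
to arXiv:0706.3626.

\bibitem{MZ} M.~V.~Menshikov, S.~A.~Zuev. Models of $\rho$-percolation. In
{\it Probabilistic Methods in Discrete Mathematics (Petrozavodsk, 1992)}.
VSP, 1993.

\bibitem{RS} F.~Rassoul-Agha, T.~Sepp\"al\"ainen. Quenched point-to-point free
energy for random walks in random potentials. {\it Probab. Theory Related
Fields} {\bf 158} (2014), 711--750.

\bibitem{RSY} F.~Rassoul-Agha, T.~Sepp\"al\"ainen, A.~Yilmaz. Quenched free
energy and large deviations for random walks in random potentials.
{\it Comm. Pure Appl. Math.} {\bf 66} (2013), 202--244.

\bibitem{Sin} Ya.~G.~Sinai. A remark concerning random walks with random
potentials. {\it Fund. Math.} {\bf 147} (1995), 173--180.

\bibitem{Spi} F.~Spitzer. {\it Principles of Random Walk}, 2nd ed. Springer,
1976.

\bibitem{Var} S.~R.~S.~Varadhan. Large deviations for random walks in a random
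environment. {\it Comm. Pure Appl. Math.} {\bf 56} (2003), 1222--1245.

\end{thebibliography}

\end{document}
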